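\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{corollary}[THEOREM]{Corollary}
\newtheorem{lemma}[THEOREM]{Lemma}
\newtheorem{proposition}[THEOREM]{Proposition}

\def \a {\alpha}
\def \b {\beta}
\def \g {\gamma}
\def \k {\kappa}
\def \l {\lambda}
\def \n {\nabla}
\def \s {\sigma}
\def \th {\theta}
\def \bu {{\bf u}}
\def \be {{\bf e}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Homogeneous Euler flows by comparison]{2D homogeneous Euler flows by linear comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The classification by Luo and Shvydkoy of stationary Euler flows with stream-function $r^\l\psi(\th)$ rests on the monotonicity and the end-point values of a period function. We give a short proof of their theorem. After a power substitution, due to Andrews, the radicand of the period integral solves the linear Dirichlet problem $-q''+\k(z+c)^{-2}q=4\l$ on $(0,1)$. The orbit enters only through the number $c$, and $\k$ has the sign of $\l-2$. One Wronskian comparison then gives monotonicity for all $\l>1$, and the end-point values follow by monotone convergence. We also deduce the classification, including the count $\#\big((2,\sqrt{2\l})\cap\N\big)$ of non-trivial elliptic flows for $\l>9/2$.
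\end{abstract}

\maketitle

\section{Introduction}

A steady ideal fluid in the plane obeys the system
\begin{equation}\label{euler}
\n\cdot(\bu\otimes\bu)+\n p=0,\qquad \n\cdot\bu=0 .
\end{equation}
Its homogeneous solutions of locally finite energy are written in polar coordinates as
\[
\bu=\n^\perp\big(r^\l\psi(\th)\big)=r^{\l-1}(\l\psi\,\be_\th-\psi'\be_r),\qquad p=r^{2\l-2}P,
\]
where $\l>0$ and $\psi\in H^1(\T)$. The coefficient $P$ is constant, and $\psi$ solves a Hamiltonian ODE. A non-constant profile without zeros, called \emph{elliptic}, must have period $2\pi/n$. A profile with zeros is assembled from arches that have to fit on the circle. In both cases one needs to know how the time $T$ spent on an orbit depends on the orbit.

The main result of Luo and Shvydkoy \cite[Proposition 3.1]{LS} answers this question: $T$ is monotone, with explicit end-point values. The substantial part is the elliptic one, which they prove for $\l\ge\frac43$. They verify a criterion going back to Chicone \cite{Ch} by repeated differentiation, separately for $\l>2$ and $\l<2$ and on each side of the center. The limit at the separatrix takes a further argument, in which the period integral is cut into four pieces. In \cite{LS2} they completed the classification for $1<\l<\frac43$ and the conjugate range, using bounds on the period due to Daskalopoulos and Savin \cite{DS}.

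The same period function arises elsewhere, because $h=\psi^{1/\l}$ solves $h''+h=\mathrm{const}\cdot h^{1-2\l}$. Andrews \cite{A} proved its monotonicity in his work on curves moving by a power of curvature, so the statement is known for $1<\l<\frac43$ too. Castelli \cite{Ca} and Rojas \cite{R} studied it as the apsidal angle of a power-law force. Recently Tao \cite{T} settled a two-parameter generalization. He uses Laplace transforms and Gamma functions where the period increases, and differential inequalities for the width of a potential well where it decreases.

The closest work to this note is that of Andrews. The substitution \eqref{sub} below is his, and so is the plan of mapping every orbit affinely onto a fixed interval and showing that the integrand is monotone at each point. (For his method we rely on the accounts in \cite{LW,LL}.) In that approach the integrand is an explicit function of the point and the amplitude, and the work lies in finding the sign of its derivative in the amplitude. Our contribution is to remove this step. We observe that
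\[
T=2\int_0^1\frac{dz}{\sqrt{q(z)}},\qquad -q''+\frac{\k}{(z+c)^2}\,q=4\l,\qquad q(0)=q(1)=0,
\]
where $\k=(2\l-1)(\l-2)/(\l+1)^2$ and $c$ decreases from $\infty$ to $0$ as the orbit grows. A larger potential gives a smaller $q$, and this is the whole proof of monotonicity. Nothing is differentiated with respect to the orbit, and no inequality between powers has to be checked. The same comparison justifies both end-point limits.

Section~\ref{s:general} recalls the period integral and its symmetries. Section~\ref{s:main} states and proves the main result, Proposition~\ref{p:main}. Section~\ref{s:summary} derives the classification from it. The reduction to the period integral, the short hyperbolic case and the gluing of arches follow \cite{LS}, and are included with proofs. No result from the cited papers is used.

\section{General considerations}\label{s:general}

\subsection{The equation for the profile}
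Away from the origin we have, in the sense of distributions,
\[
\n\cdot(\bu\otimes\bu)=r^{2\l-3}\big[(2\l-1)(\psi')^2-\l^2\psi^2-\l(\psi\psi')'\big]\be_r .
\]
So \eqref{euler} holds there exactly when $P$ is constant and
\begin{equation}\label{weak}
\tfrac{\l}{2}(\psi^2)''=(2\l-1)(\psi')^2-\l^2\psi^2+2(\l-1)P .
\end{equation}
A \emph{global solution} is a function $\psi\in H^1(\T)$, $\psi\not\equiv0$, satisfying \eqref{weak}. The right side is integrable, so $\psi^2\in C^1$. Where $\psi\ne0$ it follows that $\psi$ is $C^1$, then $C^2$, and that
\begin{equation}\label{ODE}
\l\psi\psi''=(\l-1)\big((\psi')^2+2P\big)-\l^2\psi^2 .
\end{equation}

\subsection{Bernoulli's law and the period integral}
Let $\psi>0$ solve \eqref{ODE} on an interval. Differentiation shows that $B=\big(2P+\l^2\psi^2+(\psi')^2\big)\psi^{2/\l-2}$ is constant. Hence \eqref{ODE} is equivalent to
\[
(\psi')^2=R(\psi),\quad \psi''=\tfrac12R'(\psi),\qquad\text{where}\quad R(x)=Bx^{2-2/\l}-\l^2x^2-2P .
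\]
On $(0,\infty)$ the derivative $R'$ is either negative or has a single zero, where it passes from positive to negative. Also $R\to-\infty$ at infinity. Thus the set $\{R>0\}$, when non-empty, is a bounded interval $(x_-,x_+)$ whose non-zero end-points are simple zeros of $R$. It corresponds to one maximal non-constant positive solution, unique up to translation.

If $x_->0$, this solution is periodic. If $x_-=0$, it is an \emph{arch}, which rises from $0$ to $x_+$ and returns to $0$. The minimal period in the first case, and the life-span in the second, is
\begin{equation}\label{T}
T_\l(P,B)=2\int_{x_-}^{x_+}\frac{dx}{\sqrt{R(x)}} .
\end{equation}
The integral is finite for arches too, since the leading power of $R$ at $0$ is less than $2$.

\subsection{Rescaling, conjugacy and two special cases}
Multiplying $\psi$ by $s>0$, and substituting $x=y^\l$ in \eqref{T}, give respectively
\begin{align}
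T_\l(P,B)&=T_\l(s^2P,s^{2/\l}B),\label{scale}\\
T_\l(P,B)&=\frac1\l\,T_{1/\l}\Big(-\frac{B}{2\l^4},-\frac{2P}{\l^4}\Big).\label{conj}
\end{align}
Both operations take periodic orbits to periodic orbits and arches to arches. For $P=0$ the arches are $A\cos^\l\th$, the parallel shear flows, and for $B=0$ they are $A\cos\l\th$. Therefore
\begin{equation}\label{special}
T_\l(0,B)=\pi\quad(B>0),\qquad T_\l(P,0)=\frac\pi\l\quad(P<0).
\end{equation}
For $\l=1$ every positive solution is a translate of $A\cos\th$. This leaves only $\l>1$ and $B=\pm1$ to be studied.

\section{Periods and life-spans for $\l>1$}\label{s:main}

Let $\l>1$, so that $R(0)=-2P$. Orbits with $P\le0$ are arches, and orbits with $P>0$ are periodic and have $B>0$. The function $x^{2-2/\l}-\l^2x^2$ increases from $0$ to its maximum $2P_{\max}$ at $x_s$, where
\[
x_s=\Big(\frac{\l-1}{\l^3}\Big)^{\l/2},\qquad P_{\max}=\frac1{2\l}\Big(\frac{\l-1}{\l^3}\Big)^{\l-1}.
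\]
It then decreases, and vanishes at $\l^{-\l}$. So for $B=1$ the periodic orbits are those with $0<P<P_{\max}$, and they are nested. As $P$ decreases from $P_{\max}$ to $0$, the point $x_-$ decreases from $x_s$ to $0$ and $x_+$ increases from $x_s$ to $\l^{-\l}$, both strictly and continuously.

\begin{proposition}\label{p:main}
Let $\l>1$.
\begin{itemize}
\item[(i)] Elliptic case. As $P$ decreases from $P_{\max}$ to $0$, the period $T_\l(P,1)$ moves continuously from $\frac{2\pi}{\sqrt{2\l}}$ to $\pi$. It strictly increases if $\l>2$, is constant if $\l=2$, and strictly decreases if $\l<2$.
\item[(ii)] Hyperbolic case. As $P$ decreases from $0$ to $-\infty$, the life-span $T_\l(P,1)$ strictly decreases from $\pi$ to $\frac\pi\l$, and $T_\l(P,-1)$ strictly increases from $0$ to $\frac\pi\l$. Both are continuous.
\end{itemize}
\end{proposition}

In each case we write $T$ as the integral over $(0,1)$ of a positive integrable function that depends monotonically on $P$. Every one-sided limit in $P$ may then be taken under the integral sign, by monotone convergence.

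\subsection{Proof in the hyperbolic case}
Here $x_-=0$ and $-2P=\l^2x_+^2-Bx_+^{2-2/\l}$. With $x=x_+\xi$, formula \eqref{T} becomes
\[
T=\frac2\l\int_0^1\frac{d\xi}{\sqrt{1-\xi^2-\s(1-\xi^{2-2/\l})}},\qquad \s=\frac{B}{\l^2x_+^{2/\l}} .
\]
This is a continuous, strictly increasing function of $\s\in(-\infty,1]$, which tends to $0$ at $-\infty$. By \eqref{special} it equals $\pi/\l$ at $\s=0$, where $B=0$, and $\pi$ at $\s=1$, where $P=0$. Let $P$ decrease from $0$ to $-\infty$. If $B=1$, then $x_+$ increases from $\l^{-\l}$ to $\infty$, so $\s$ decreases from $1$ to $0$. If $B=-1$, then $x_+$ increases from $0$ to $\infty$, so $\s$ increases from $-\infty$ to $0$. This proves (ii).

\subsection{Proof in the elliptic case}
Let $B=1$ and $0<P<P_{\max}$.

\subsubsection{A linear equation for the radicand}
Put
\begin{equation}\label{sub}
v=x^\g,\qquad \g=\frac{2(\l+1)}{3\l}.
\end{equation}
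Then $dx/\sqrt{R(x)}=dv/\sqrt{Q(v)}$, where
\[
Q(v)=\g^2v^2\,\frac{R(x)}{x^2}=\g^2\big(v^{a}-2Pv^{1-a}-\l^2v^2\big),\qquad a=\frac{2\l-1}{\l+1}.
\]
The exponents $a$ and $1-a$ are the two roots of $t(t-1)=\k$, with
\[
\k=\frac{(2\l-1)(\l-2)}{(\l+1)^2}.
\]
So the operator $-\frac{d^2}{dv^2}+\frac{\k}{v^2}$ annihilates $v^a$ and $v^{1-a}$. It sends $v^2$ to the constant $\k-2=-9\l/(\l+1)^2$. Hence
\begin{equation}\label{Q}
-Q''+\frac{\k}{v^2}\,Q=4\l .
\end{equation}
We now rescale the orbit to unit length. Set
\[
v_\pm=x_\pm^\g,\qquad \ell=v_+-v_-,\qquad c=\frac{v_-}{\ell},\qquad q_P(z)=\frac{Q(v_-+\ell z)}{\ell^{2}} .
\]
The function $q_P$ is smooth on $[0,1]$, positive inside and zero at both ends, and
\begin{equation}\label{q}
T_\l(P,1)=2\int_0^1\frac{dz}{\sqrt{q_P(z)}},\qquad -q_P''+\frac{\k}{(z+c)^2}\,q_P=4\l .
\end{equation}

\subsubsection{Monotonicity of the period}
We use the classical Wronskian argument of Sturm. It needs no assumption on the sign of the potentials.

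\begin{lemma}\label{l:comp}
Let $q_1,q_2\in C^2[0,1]$ be positive on $(0,1)$ and vanish at $0$ and $1$. Suppose that $-q_i''+V_iq_i=\mu$ on $(0,1)$, where $\mu>0$ is a constant and $V_1>V_2$. Then $q_1\le q_2$ and $q_1\not\equiv q_2$.
\end{lemma}

\begin{proof}
The Wronskian $W=q_1'q_2-q_1q_2'$ satisfies
\[
W'=(V_1-V_2)q_1q_2+\mu(q_1-q_2).
\]
This excludes $q_1\equiv q_2$. Suppose $(\a,\b)$ is a component of the set $\{q_1>q_2\}$. Then $W'>0$ on $(\a,\b)$. At both end-points $q_1=q_2\ge0$, so that $W=q_1\,(q_1-q_2)'$ there. This gives $W(\a)\ge0\ge W(\b)$, a contradiction.
\end{proof}

Let $P$ decrease. Since the orbits are nested, $c$ strictly decreases. If $\l>2$, then $\k>0$ and the potential in \eqref{q} strictly increases. By the lemma $q_P$ decreases at every point, and $T_\l(P,1)$ strictly increases. If $1<\l<2$, then $\k<0$ and these directions are reversed. If $\l=2$, then $q_P=4z(1-z)$ for all $P$.

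\subsubsection{The end-point values}
Since $q_P$ is monotone in $P$, it is enough to find its pointwise limits.

The definition of $q_P$ and the integral formula in \eqref{q} remain valid at $P=0$, with $v_-=0$. For each $z\in(0,1)$ the value $q_P(z)$ is positive and continuous in $P\in[0,P_{\max})$, because $x_\pm$ are continuous. So $T_\l(P,1)$ is continuous on $[0,P_{\max})$, and its value at $0$ is $\pi$ by \eqref{special}.

As $P\to P_{\max}$ we have $x_-\to x_s>0$, and on the orbit
\[
0\le \frac{Q(v)}{v^2}=\g^2\,\frac{R(x)}{x^2}\le \frac{2\g^2(P_{\max}-P)}{x_-^2}\to0 .
\]
By \eqref{Q}, $q_P''(z)=Q''(v_-+\ell z)\to-4\l$ uniformly. Since $q_P(0)=q_P(1)=0$, we get $q_P\to2\l z(1-z)$, and
\[
T_\l(P,1)\to2\int_0^1\frac{dz}{\sqrt{2\l z(1-z)}}=\frac{2\pi}{\sqrt{2\l}} .
\]
Proposition~\ref{p:main} is proved. \qed

\section{Classification and further remarks}\label{s:summary}

Constant profiles, the rotational flows, are global solutions for every $\l\ne1$. We now list all the others.

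\subsection{Elliptic solutions}

\begin{corollary}
Up to rotations and constant multiples, the non-constant global solutions without zeros are as follows. For $\l=\frac12$ and $\l=2$ they form a one-parameter family. For $\l>\frac92$ there is exactly one for each integer $n\in(2,\sqrt{2\l})$, and its minimal period is $2\pi/n$. For all other $\l>0$ there are none.
\end{corollary}

\begin{proof}
A periodic orbit gives a global solution exactly when $2\pi/T$ is an integer. For $\l=1$ there are no periodic orbits.

Let $\l>1$, and scale to $B=1$. By Proposition~\ref{p:main}(i), $2\pi/T\equiv2$ if $\l=2$. Otherwise $2\pi/T$ runs once through the open interval with end-points $2$ and $\sqrt{2\l}$. This interval contains an integer exactly when $\sqrt{2\l}>3$.

Let $\l<1$. By \eqref{conj}, $2\pi/T\equiv1$ if $\l=\frac12$. Otherwise $2\pi/T$ lies strictly between $2\l$ and $\sqrt{2\l}$. It therefore belongs to $(0,1)$ if $\l<\frac12$, and to $(1,2)$ if $\l>\frac12$.
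\end{proof}

\subsection{Hyperbolic and parabolic solutions}

\begin{corollary}
The global solutions that have a zero are as follows.
\begin{itemize}
\item[(a)] For $\l<\frac12$ there are none. For $\l=\frac12$ they are the rotations of the parabolic solutions $A|\cos(\th/2)|$.
\item[(b)] For $\l>\frac12$ and $(\l-1)P=0$ they are the parallel shear flows: up to rotation, $\psi=A_\pm|\cos\th|^\l$ on $\{\pm\cos\th\ge0\}$.
\item[(c)] For $\l>\frac12$ and $(\l-1)P>0$ there are none.
\item[(d)] For $\l>\frac12$ and fixed $P$ with $(\l-1)P<0$, take any finite or countable family of disjoint open arcs, each shorter than $\pi$, of total length $2\pi$. Assign a sign to each arc. Exactly one solution has these signs on the arcs and vanishes elsewhere, and every solution with a zero arises in this way.
\end{itemize}
\end{corollary}

\begin{proof}
On each component of $\{\psi\ne0\}$ the function $|\psi|$ is an arch, and the integral of $(\psi')^2$ over it equals $2\int_0^{x_+}\sqrt{R}\,dx$.

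Let $\l\le\frac12$. An arch has $B\ge0$, and the last integral diverges if $B>0$. So $B=0$, and the life-span is $\pi/\l$. This fits on the circle only if $\l=\frac12$. In that case $A|\cos(\th/2)|$ does solve \eqref{weak}, with $P=-A^2/8$. This proves (a).

Let $\l>\frac12$. Then every arch lies in $H^1$, and $\psi\psi'\to0$ at its ends because $x^2R(x)\to0$ as $x\to0$. Take arches $\psi_n$ with the same $P$ on disjoint arcs $I_n$, and extend them by zero. Each solves \eqref{weak} on $\T$ with $P\chi_{I_n}$ in place of $P$. Integration gives
\[
(2\l-1)\int(\psi_n')^2=\l^2\int\psi_n^2-2(\l-1)P|I_n| .
\]
Since $\int\psi_n^2\le|I_n|^2\int(\psi_n')^2$, we get $\|\psi_n\|_{H^1}^2\le C|I_n|$ for all but finitely many $n$. So any sum $\sum\pm\psi_n$ converges in $H^1$, and it solves \eqref{weak} with $P\chi_{\cup I_n}$ in place of $P$. It is therefore a global solution if and only if $(\l-1)P=0$ or $\sum|I_n|=2\pi$.

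If $(\l-1)P=0$, the arches are translates of $A\cos^\l\th$, which gives (b). Otherwise fix $P$ and let $B$ vary. Proposition~\ref{p:main}(ii), together with \eqref{scale}--\eqref{special}, shows that the life-spans of arches fill the following ranges, each value being taken once.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
 & P<0 & P>0\\
\hline
\l>1 & 0<T<\pi & \text{no arches}\\
\hline
\frac12<\l<1 & \pi<T\le\pi/\l & 0<T<\pi\\
\hline
\end{array}
\]
This gives (d). It also gives (c), since lengths in $(\pi,2\pi)$ cannot add up to $2\pi$.
\end{proof}

In particular, for $0<\l<\frac12$ only the rotational flows remain. The shear flows, the other trivial family of \cite{LS}, do not have locally finite energy in that range.

\subsection{Remark about the exponent}
Equation \eqref{Q} explains the choice \eqref{sub}. Consider any oscillator of the form
\[
(x')^2=x^2(C_0+C_1x^m+C_2x^n),\qquad m+n\ne0 .
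\]
In the variable $v=x^\g$ the radicand $Q$ contains the powers $2$, $2+m/\g$ and $2+n/\g$. The last two add up to $1$ exactly when $\g=-(m+n)/3$, and then
\[
-Q''+\frac{(m-2n)(2m-n)}{(m+n)^2}\,\frac{Q}{v^2}=-mnC_0 .
\]
Our case is $m=-2/\l$, $n=-2$, $C_0=-\l^2$. For the positive periodic solutions of $x''-x+x^k=0$, with $k>1$ and $k\ne3$, we have $m=k-1$, $n=-2$, $C_0=1$. The potential and the right side are both positive, so Lemma~\ref{l:comp} shows that the period increases with the amplitude. For these $k$ this recovers a theorem of Yagasaki \cite{Y}; see also \cite{BDL}.

\end{document}
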